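\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pout}{P_{out}}
\newcommand{\SIR}{\mathsf{SIR}}
\newcommand{\Gam}{\mathrm{Gamma}}

\begin{document}
\title{A Short Proof of the Transmission Capacity Bounds for Multiple
Antenna Ad-hoc Networks with Interference Cancelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transmission capacity measures how densely links can be packed in an ad-hoc
network under an outage constraint. Vaze and Heath bounded the outage
probability of a Poisson network with $N$ antennas per node, $k$ streams per
transmitter, and receivers that cancel their nearest interferers. We derive
both the lower and the upper bound from one elementary fact: the $n$th arrival
of a unit-rate Poisson process occurs by time $z$ with probability at most
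$z/n$. The proof needs no inverse moments of the fading gains, no separate
argument for $k=1$, and no quoted gamma function inequality. The lower bound
comes out stronger than the original. The original upper bound is false as
printed, and we prove it with a corrected constant. The resulting capacity
bounds agree up to a factor independent of the antenna configuration. Both are
largest for a single stream and a fraction $1-2/\alpha$ of the receive
dimensions spent on cancelation, where $\alpha$ is the path loss exponent, and
the capacity is then of order $N$.
\end{abstract}

\section{Introduction}
The links of an ad-hoc network share the medium without coordination, so
interference limits how many can be active. The transmission capacity
\cite{Weber2005} is the throughput per unit area at the highest density that
keeps the outage probability below a target.

With $N$ antennas, a transmitter can send several streams, and a receiver can
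divide its spatial receive degrees of freedom (SRDOF) between strengthening
the signal and canceling interferers. Vaze and Heath \cite{VH} studied this
tradeoff for partial zero forcing (ZF). Their main result, Theorem~1 with
Corollary~1, assumes no channel state information at the transmitter (CSIT).
It bounds the outage probability from both sides, and concludes that one
stream, with a fixed fraction of the SRDOF used for cancelation, gives the best
scaling in $N$.

This paper gives a shorter proof. The signal gain and the interference gains
are gamma variables of integer shape, so each is an arrival time of a Poisson
process. We apply Markov's inequality to the \emph{number of arrivals} instead
of the signal-to-interference ratio (SIR) or its reciprocal. The results are as
follows.
\begin{itemize}
\item {\bf Outage bounds} (Theorem \ref{thm:main}). One inequality, used twice,
gives both bounds. The lower bound implies both cases of the lower bound in
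\cite{VH}. The upper bound has a corrected constant, because the printed one
admits counterexamples. Appendix \ref{app:printed} gives these, and also
recovers the printed upper bound in the regime used for the scaling law.
\item {\bf Capacity} (Corollary \ref{cor:main}). The upper and lower bounds are
constant multiples of a single function. Maximizing that function replaces the
regime-by-regime comparison in \cite{VH}, which leaves a gap between
$\Omega(N)$ and ${\cal O}(N^{1+2/\alpha})$.
\end{itemize}
The complete proof of these two results is Section \ref{sec:near} with
Appendices \ref{app:low} and \ref{app:up}. Sections \ref{sec:cmsir} and
\ref{sec:csit} apply the same inequality to the two variants considered in
\cite{VH}.

The closest earlier proof is that of Jindal, Andrews and Weber \cite{JAW}, for
one stream. They introduced partial ZF, proved linear scaling, and found the
fraction $1-2/\alpha$. They apply Markov's inequality to the SIR and its
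reciprocal, and they estimate the mean interference through a series of gamma
ratios. We take from them the idea of retaining several uncanceled interferers
in the converse. The scaling law itself is not new: for several streams it is
treated in the books \cite{WA,VazeBook}, and \cite{Louie} studies single-stream
optimality for the minimum mean square error (MMSE) receiver.

Our ingredients are also known individually. Writing a gamma distribution
function as a Poisson probability is the usual first step toward exact outage
formulas, as in \cite{AK}. Computing the mean interference by conditioning on
the last canceled point appears in \cite{ZH,Liu}. What we add is the two-sided
use of the counting inequality (\ref{eq:key}), which removes the inverse
moments and the exceptional cases that they cause, together with the correction
to \cite{VH}.

{\it Notation:} $\Gam(n)$ is the law of a sum of $n$ independent unit-mean
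exponentials, called Chi-square with $2n$ degrees of freedom in \cite{VH}. Its
$p$th moment is $\Gamma(n+p)/\Gamma(n)$ for $p>-n$. We write $|\cdot|$ for the
Euclidean norm and $^*$ for the conjugate transpose. Statement numbers in
\cite{VH} refer to the arXiv text.

{\it Organization:} Section \ref{sec:sys} fixes the model, Section
\ref{sec:csir} treats transmission without CSIT, Section \ref{sec:csit} treats
beamforming, and Section \ref{sec:conc} concludes.

\section{System Model}\label{sec:sys}
We use the model of \cite{VH}. The interferers of a typical receiver form a
planar Poisson process of intensity $\lambda$, at distances $d_1<d_2<\cdots$.
The intended transmitter is at distance $d$. Channel entries are independent
${\cal CN}(0,1)$ variables, noise is neglected, and the path loss exponent is
$\alpha>2$. Put
\[
a:=\alpha/2,\qquad \delta:=2/\alpha,\qquad t_n:=\pi\lambda d_n^2 .
\]
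The $t_n$ are the points of a unit-rate Poisson process on $(0,\infty)$, so
$t_n\sim\Gam(n)$.

\subsection{Signal Model}
Every transmitter sends $k$ streams of equal power. The receiver spends $m$
SRDOF on canceling its $c$ nearest interferers, where
\[
c:=\lfloor m/k\rfloor,\qquad L:=N-m-k+1 .
\]
As in \cite{VH}, we assume $L\ge1$ and $c>a-1$, and we call such a pair $(k,m)$
admissible. In particular $c\ge1$.

To decode a stream, the receiver takes an $L$-dimensional subspace orthogonal
to the other $k-1$ columns of its own channel and to the $kc$ columns of the
canceled interferers. The subspace depends on those columns only. The filter is
the normalized projection of the desired column onto it. (Using the spare
dimensions when $k\nmid m$ amounts to replacing $m$ by $kc$.)

The signal gain $s$ is then $\Gam(L)$. The filter is a unit vector independent
of the uncanceled channels. Hence the gains $\rho_n$, $n>c$, of the uncanceled
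interferers are $\Gam(k)$, and $s$, the $\rho_n$ and the process $(t_n)$ are
mutually independent. The SIR is $d^{-\alpha}s/\sum_{n>c}d_n^{-\alpha}\rho_n$.

\subsection{Problem Formulation}
For an SIR threshold $\beta$, the outage probability is
\begin{equation}\label{eq:pout}
\Pout=P(s\le xJ),\qquad x:=\beta(\pi\lambda d^2)^{a},\qquad
J:=\sum_{n>c}\rho_nt_n^{-a}.
\end{equation}
Fix $\epsilon\in(0,1)$ and a rate $R$ per stream. Let $\lambda^\star$ be the
supremum of the densities with $\Pout\le\epsilon$, and let $x^\star$ be the
corresponding value of $x$. The transmission capacity is
\begin{equation}\label{eq:cap}
C_\epsilon:=k\lambda^\star(1-\epsilon)R=Ak(x^\star)^{\delta},\qquad
A:=\frac{(1-\epsilon)R}{\pi d^2\beta^{\delta}} .
\end{equation}

\section{Without CSIT}\label{sec:csir}
\subsection{Canceling the Nearest Interferers}\label{sec:near}

\begin{thm}\label{thm:main}
Let $\mu_c:=\dfrac{\Gamma(c+1-a)}{(a-1)\Gamma(c)}$. For every admissible
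$(k,m)$ and every integer $r\ge1$,
\begin{equation}\label{eq:main}
1-\frac{L}{krx}\left(c+r-\frac38+\frac{\alpha}{4}\right)^{a}
\ \le\ \Pout\ \le\ \frac{kx\mu_c}{L}.
\end{equation}
If $L=1$, then also $\Pout\le1-e^{-kx\mu_c}$.
\end{thm}

\begin{IEEEproof}
View $G\sim\Gam(n)$ as the $n$th arrival time of a unit-rate Poisson process.
Then $G\le z$ means that $[0,z]$ contains at least $n$ arrivals. The expected
number of arrivals is $z$, so $P(G\le z)\le z/n$. Thus, for any $Z\ge0$
independent of $G$,
\begin{equation}\label{eq:key}
P(G\le Z)\le\frac{\E\{Z\}}{n}.
\end{equation}

For the lower bound, take $G=\rho_{c+1}+\dots+\rho_{c+r}\sim\Gam(kr)$. Since
$J\ge G\,t_{c+r}^{-a}$,
\[
1-\Pout\le P\left(G\le\frac{s\,t_{c+r}^{a}}{x}\right)
\le\frac{L\,\E\{t_{c+r}^{a}\}}{krx}.
\]
For the upper bound, take $G=s\sim\Gam(L)$:
\[
\Pout=P(s\le xJ)\le\frac{x\,\E\{J\}}{L}.
\]
Appendix \ref{app:low} shows that $\E\{t_n^a\}\le(n-\frac38+\frac\alpha4)^a$,
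and Appendix \ref{app:up} shows that $\E\{J\}=k\mu_c$. This proves
(\ref{eq:main}). If $L=1$, then $\Pout=1-\E\{e^{-xJ}\}$, and Jensen's
inequality gives the last claim.
\end{IEEEproof}

\begin{cor}\label{cor:main}
Let $F(k,m):=L^{\delta}(kc)^{1-\delta}$. There is $\kappa>0$, depending only on
$\alpha$, such that for all $N$ and all admissible $(k,m)$,
\begin{equation}\label{eq:match}
A(\kappa\epsilon)^{\delta}\,F(k,m)\ \le\ C_\epsilon\ \le\
3A(1-\epsilon)^{-\delta}\,F(k,m).
\end{equation}
For each $m$, both bounds are maximized by $k=1$. For large $N$, the best $m$
is one of the two integers nearest to $(1-2/\alpha)N$. For every fixed
$\theta\in(0,1)$, the choice $k=1$, $m=\lfloor\theta N\rfloor$ gives
$C_\epsilon=\Theta(N)$, and no choice gives a higher order.
\end{cor}

\begin{IEEEproof}
By Stirling's formula $c^{a-1}\mu_c\to1/(a-1)$. Hence there is $\kappa>0$ with
$1/\mu_c\ge\kappa c^{a-1}$ for all integers $c>a-1$. In (\ref{eq:main}) take
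$r=c$, and note that $2c-\frac38+\frac\alpha4\le3c$ because $a<c+1$. The two
sides of (\ref{eq:main}) give
\[
\kappa\epsilon\,\frac{Lc^{a-1}}{k}\ \le\ x^\star\ \le\
\frac{3^a}{1-\epsilon}\,\frac{Lc^{a-1}}{k},
\]
and substitution in (\ref{eq:cap}) gives (\ref{eq:match}).

If $(k,m)$ is admissible, so is $(1,m)$. Since $L\le N-m$ and $kc\le m$,
\[
F(k,m)\le F(1,m)=(N-m)^{\delta}m^{1-\delta}\le N .
\]
The middle expression is concave in $m$ and largest at $m=(1-\delta)N$. It is
$\Theta(N)$ when $m=\lfloor\theta N\rfloor$.
\end{IEEEproof}

{\it Discussion:} In our notation, Theorem 1 of \cite{VH} asserts
\begin{align}
1-\Pout&\le
\begin{cases}
\dfrac{L}{(k-1)x}\left(c+\frac58+\frac\alpha4\right)^a,&k>1,\\[2mm]
\dfrac{L}{x}\left(c+\frac{13}8+\frac\alpha4\right)^a,&k=1,
\end{cases}\label{eq:vhlow}\\
\Pout&\le
\begin{cases}
kx\mu_c'/(L-1),&L>1,\\
1-e^{-kx\mu_c'},&L=1,
\end{cases}
\qquad \mu_c':=\frac{(c+1)^{1-a}}{a-1}.\label{eq:vhup}
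\end{align}
(For $L=1$ the printed statement has a factor $\tau+d^\alpha$ with $\tau$
undefined. We read it as $kd^\alpha$, which is what the derivation in
Appendix~B of \cite{VH} produces.)

Taking $r=1$ in (\ref{eq:main}) improves both lines of (\ref{eq:vhlow}). The
bound (\ref{eq:vhup}) rests on the estimate $\E\{J\}\le k\mu_c'$, which is
incorrect, and each of its lines has a counterexample (Appendix
\ref{app:printed}). Theorem \ref{thm:main} proves it with the exact constant
$\mu_c$ in place of $\mu_c'$, and with $L$ in place of $L-1$. Since
$\mu_c/\mu_c'\to1$, the correction does not affect the scaling law.

The earlier proofs use $\E\{1/G\}=1/(n-1)$, which is infinite at $n=1$. For
this reason \cite{VH} needs separate arguments for $k=1$ and for $L=1$, and the
outage upper bound of \cite{JAW} excludes $L=1$. Inequality (\ref{eq:key}) has
no exceptional case.

\subsection{Cancelation Using the CMSIR Algorithm}\label{sec:cmsir}
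The constrained maximum SIR (CMSIR) algorithm of \cite{VH} optimizes the SIR
over all sets of $c$ canceled interferers. The nearest set is a candidate, so
the outage upper bounds of Theorem \ref{thm:main} still hold. The selection
changes the laws of the gains, so we do not claim the outage lower bound in
Theorem~2 of \cite{VH}. We use instead a bound valid for every linear filter,
which for $k=1$ parallels the MMSE converse of \cite{JAW}.

\begin{thm}\label{thm:lin}
For any linear receiver, and any integer $n$ with $kn\ge N$,
\[
1-\Pout\le\frac{N}{(kn-N+1)x}\left(n-\frac38+\frac\alpha4\right)^a .
\]
\end{thm}

\begin{IEEEproof}
Let $\mathbf h$ be the desired column, and let $\mathbf B$ be the $N\times kn$
matrix of the channels of the $n$ nearest interferers. Rotate so that
$\mathbf h$ lies along the first axis. This leaves $\mathbf B$ i.i.d.\ Gaussian
and independent of $\mathbf h$. Let $G\sim\Gam(kn-N+1)$ be the squared distance
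from the first row of $\mathbf B$ to the span of the other rows.

Every filter $\mathbf q$ satisfies
$|\mathbf q^*\mathbf h|^2=|q_1|^2|\mathbf h|^2$ and
$|\mathbf q^*\mathbf B|^2\ge|q_1|^2G$. Hence $\SIR>\beta$ implies
$G\le|\mathbf h|^2t_n^a/x$. Apply (\ref{eq:key}) and Appendix \ref{app:low},
with $\E\{|\mathbf h|^2\}=N$.
\end{IEEEproof}

\begin{cor}
With the CMSIR algorithm, $k=1$ and $m=\lfloor\theta N\rfloor$ give
$C_\epsilon=\Theta(N)$, and no choice gives a higher order.
\end{cor}

\begin{IEEEproof}
Corollary \ref{cor:main} gives $\Omega(N)$. For any $k\le N$, Theorem
\ref{thm:lin} with $n=\lceil2N/k\rceil$ gives
$x^\star\le(n+\alpha/4)^a/(1-\epsilon)$. Since $kn\le3N$, we get
$C_\epsilon\le A(1-\epsilon)^{-\delta}(3+\alpha/4)N$.
\end{IEEEproof}

\section{With CSIT}\label{sec:csit}
For beamforming, \cite{VH} works with (\ref{eq:pout}) for
$c=\lfloor N/k\rfloor-1>a-1$ and $s=\gamma_k$. Here $\gamma_k$ is the $k$th
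largest eigenvalue of $\mathbf H\mathbf H^*$, and $\mathbf H$ is the
$N\times N$ direct channel.

\begin{thm}\label{thm:gen}
In (\ref{eq:pout}), let $s$ be any positive variable independent of the gains
$\rho_n$ and the points $t_n$. Then the lower bound in (\ref{eq:main}) holds
with $\E\{s\}$ in place of $L$, and $\Pout\le kx\mu_c\,\E\{1/s\}$.
\end{thm}

\begin{IEEEproof}
The proof of the lower bound used only the mean of $s$. The upper bound is
Markov's inequality for $xJ/s$.
\end{IEEEproof}

With $s=\gamma_k$ and $r=1$, this implies Theorem 3 of \cite{VH}, again with
$\mu_c$ in place of $\mu_c'$.

\begin{cor}
In this SIR model, $k=1$ and $c=N-1$ give $C_\epsilon=\Theta(N)$, and no $k$
gives a higher order.
\end{cor}

\begin{IEEEproof}
As in Corollary \ref{cor:main}, the upper bound in (\ref{eq:match}) holds with
$\E\{s\}$ in place of $L$, and the lower bound holds with $1/\E\{1/s\}$. The
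standard bound on the norm of a Gaussian matrix gives
$\E\{\gamma_k\}\le\E\{\gamma_1\}={\cal O}(N)$ \cite[Thm.~4.4.5]{Ver}. Also
$\gamma_1$ is at least the squared norm of a column of $\mathbf H$, so
$\E\{1/\gamma_1\}\le1/(N-1)$.
\end{IEEEproof}

\begin{rem}
This corollary concerns the SIR model, which does not match the beamforming
receiver described in \cite{VH}. For $k=1$, that receiver's unit filter
$\mathbf q$ is fixed by the $N-1$ canceled interferers and is independent of
$\mathbf H$. Its signal gain is $\gamma_1|\mathbf q^*\mathbf u|^2$, where
$\mathbf u$ is the top left singular vector of $\mathbf H$. This gain has mean
$\E\{\gamma_1\}/N={\cal O}(1)$, so Theorem \ref{thm:gen} with $r=c$ gives
$C_\epsilon={\cal O}(N^{1-2/\alpha})$ for that receiver.
\end{rem}

\section{Conclusions}\label{sec:conc}
Both outage bounds for partial ZF follow from $P(G\le z)\le z/n$, applied once
to the interference gains and once to the signal gain. They determine the
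transmission capacity up to constants for all admissible $N$, $k$ and $m$. The
conclusion of Vaze and Heath for transmission without CSIT therefore stands,
once the constant in their outage upper bound is corrected.

\appendices
\section{The Moment in the Outage Lower Bound}\label{app:low}
Write $a=j+f$ with $j\ge1$ an integer and $0\le f<1$. The recursion for
$\Gamma$ and the concavity of $u\mapsto u^f$ give
\[
\E\{t_n^a\}=n(n+1)\cdots(n+j-1)\,\E\{t_{n+j}^f\}
\le n(n+1)\cdots(n+j-1)(n+j)^f .
\]
(The last step is Wendel's inequality \cite{Wendel}.) The exponents on the
right sum to $a$. By the weighted arithmetic--geometric mean inequality, the
product is at most the $a$th power of
\[
n+\frac{j(j-1)/2+jf}{a}
=n+\frac{a-1}{2}+\frac{f(1-f)}{2a}
\le n+\frac{a-1}{2}+\frac18
=n-\frac38+\frac\alpha4 .
\]

\section{The Mean in the Outage Upper Bound}\label{app:up}
Given $t_c$, the later points form a unit-rate Poisson process on
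$(t_c,\infty)$, and each gain has mean $k$. Since $t_c\sim\Gam(c)$ and $c>a-1$,
\[
\E\{J\}=k\,\E\left\{\int_{t_c}^\infty u^{-a}\,du\right\}
=\frac{k\,\E\{t_c^{1-a}\}}{a-1}=k\mu_c .
\]

\section{The Printed Upper Bound}\label{app:printed}
No result above depends on this appendix. It compares Theorem \ref{thm:main}
with (\ref{eq:vhup}).

{\bf Case 1: For $L=1$, the bound (\ref{eq:vhup}) fails for every $\alpha$, $k$
and $c$.} By Jensen's inequality, $\E\{t_c^{1-a}\}\ge c^{1-a}$, so
$\mu_c>\mu_c'$. By monotone convergence,
\[
\Pout/x=\E\{(1-e^{-xJ})/x\}\to k\mu_c\qquad\text{as }x\downarrow0 .
\]
Thus (\ref{eq:vhup}) fails at all sufficiently small densities, and no constant
smaller than $\mu_c$ is possible when $L=1$.

{\bf Case 2: For $L>1$, it can fail.} Take $\alpha=12$, $N=8$, $k=1$, $m=6$ and
$x=1$, so that $a=c=6$ and $L=2$. Outage occurs if $s\le\rho_7$ and $t_7\le1$.
These events are independent, so
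\[
\Pout\ge\frac14\cdot\frac{e^{-1}}{7!}>\frac1{55000}.
\]
The right side of (\ref{eq:vhup}) is $7^{-5}/5=1/84035$.

{\bf Case 3: It holds as printed if $L>1$ and $c\ge K\sqrt L$,} where $K$
depends only on $\alpha$. This covers every density when $k$ is fixed,
$m=\lfloor\theta N\rfloor$ and $N$ is large.

Let $X_z$ be Poisson with mean $z$, and put $M=L+\sqrt L$. For $z\le M$,
\[
L\,P(X_z\ge L)\le\E\{X_z\mathbf 1_{\{X_z\ge L\}}\}
=z\,P(X_z\ge L-1)\le z\,P(X_M\ge L-1).
\]
By the central limit theorem, the last probability tends to a limit below $1$
as $L\to\infty$. It is therefore at most $L/M$ for all $L\ge L_0$, where $L_0$
is an absolute constant. For such $L$ we obtain $P(s\le z)\le z/M$, which also
holds trivially for $z>M$. Hence $\Pout\le kx\mu_c/(L+\sqrt L)$.

By Stirling's formula, $\mu_c\le(1+K_0/c)\mu_c'$ for some $K_0$ depending only
on $\alpha$. Take $K=K_0\sqrt{L_0}$. If $L\ge L_0$, then
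$\mu_c\le(1+L^{-1/2})\mu_c'$, so $\Pout\le kx\mu_c'/L$. If $1<L<L_0$, then
$c\ge K_0L$, so $\mu_c/L\le\mu_c'/(L-1)$ and Theorem \ref{thm:main} applies
directly.

\begin{thebibliography}{11}
\bibitem{Weber2005}
S.~Weber, X.~Yang, J.~G. Andrews, and G.~de~Veciana, ``Transmission capacity of
wireless ad hoc networks with outage constraints,'' \emph{IEEE Trans. Inf.
Theory}, vol.~51, no.~12, 2005.

\bibitem{VH}
R.~Vaze and R.~W. Heath Jr., ``Transmission capacity of ad-hoc networks with
multiple antennas using transmit stream adaptation and interference
cancelation,'' arXiv:0912.2630.

\bibitem{JAW}
N.~Jindal, J.~G. Andrews, and S.~Weber, ``Multi-antenna communication in ad hoc
networks: Achieving MIMO gains with SIMO transmission,'' arXiv:0809.5008.

\bibitem{WA}
S.~Weber and J.~G. Andrews, ``Transmission capacity of wireless networks,''
\emph{Found. Trends Netw.}, vol.~5, nos.~2--3; arXiv:1201.0662.

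\bibitem{VazeBook}
R.~Vaze, \emph{Random Wireless Networks: An Information Theoretic Perspective}.
Cambridge University Press, 2015.

\bibitem{Louie}
R.~H.~Y. Louie, M.~R. McKay, N.~Jindal, and I.~B. Collings, ``Spatial
multiplexing with MMSE receivers: Single-stream optimality in ad hoc
networks,'' arXiv:1003.3056.

\bibitem{AK}
I.~Atzeni and M.~Kountouris, ``Performance analysis of partial interference
cancellation in multi-antenna UDNs,'' arXiv:1611.05002.

\bibitem{ZH}
X.~Zhang and M.~Haenggi, ``The performance of successive interference
cancellation in random wireless networks,'' arXiv:1402.1557.

\bibitem{Liu}
D.~Liu, B.~Cavarec, L.~K. Rasmussen, and J.~Yue, ``On dominant interference in
random networks and communication reliability,'' arXiv:2003.01433.

\bibitem{Ver}
R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press,
2018.

\bibitem{Wendel}
J.~G. Wendel, ``Note on the gamma function,'' \emph{Amer. Math. Monthly},
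vol.~55, pp.~563--564, 1948.
\end{thebibliography}
\end{document}
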